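\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\modu}{mod}
\newcommand{\La}{\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
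\newcommand{\cX}{\mathcal{X}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}

\title{Higher cluster tilting modules for mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $d\geq 2$ for which a mesh algebra of generalized Dynkin type has a $d$-cluster tilting module. Apart from the known case $d=2$, this happens exactly for $d=3$ in type $\bG_2$ and for $d=5$ in types $\bB_2$ and $\bC_n$. Our module in type $\bG_2$ is maximal rigid without being $2$-cluster tilting. For arbitrary mesh algebras with even Coxeter number, we give two constructions of $(3e-1)$-cluster tilting modules and a numerical obstruction to their existence.
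\end{abstract}

\maketitle

\section{Introduction}

Higher Auslander--Reiten theory replaces the module category of a finite dimensional algebra by the additive hull of a $d$-cluster tilting module \cite{I1}. Whether such a module exists, and for which $d$, is a delicate question. For a self-injective algebra, Erdmann and Holm \cite{EH} showed that existence forces all modules to have complexity at most one. Complete answers are known for few families. Darp\"o and Iyama \cite{DI} treated self-injective Nakayama algebras, Darp\"o and Kringeland \cite{DK} symmetric algebras of finite type, and Kringeland \cite{Kr} blocks of finite groups. Bin, Han and Hu \cite{BHH} treated triangulated categories with finitely many indecomposables.

This article concerns mesh algebras, which are periodic and mostly of wild type. For $d=2$ their behaviour is known. Gei\ss, Leclerc and Schr\"oer \cite{GLS1,GLS2} constructed $2$-cluster tilting modules for preprojective algebras of Dynkin type. Erdmann, Gratz and Lamberti \cite{EGL} did so for the mesh algebras of types $\bB_k$, $\bC_n$, $\bF_4$ and $\bG_2$. Asai \cite{Asai} had obtained this by another method, and his work also rules out type $\bL_n$. For larger $d$, the orbit construction of \cite{DI} gives examples among mesh algebras with many vertices. As far as we know, the question was open for the representation-infinite algebras of non-simply laced type.

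Our first main result extends the existence theorem of \cite{EGL} to all $d\geq2$ (cf.\ Theorem \ref{T:classification}). A non-semisimple mesh algebra of generalized Dynkin type has a $d$-cluster tilting module if and only if $d=2$ and the type is not $\bL_n$, or $d=3$ and the type is $\bG_2$, or $d=5$ and the type is $\bB_2$ or $\bC_n$. The modules for $d=3$ and $d=5$ are explicit. In \cite{EGL}, maximal rigid modules are shown to be $2$-cluster tilting in every Dynkin type except $\bG_2$, which is left undecided. Our $3$-cluster tilting module shows that the statement fails there (cf.\ Corollary \ref{C:G2}).

Our second main result applies to every mesh algebra $\bK(\bZ\Delta/G)$ with even Coxeter number. A $G$-equivariant $e$-cluster tilting subcategory of the derived category of $\Delta$ gives rise to a $(3e-1)$-cluster tilting module (cf.\ Theorem \ref{T:existence}). For $e=1$ we recover the start module of \cite{GLS1,EGL}, and $e=2$ accounts for type $\bC_n$. We also give a second, numerical sufficient condition and a necessary condition (cf.\ Theorem \ref{T:obstruction}). These agree in many cases, for instance whenever $\Delta=\bE_6$. They do not always agree, and we do not obtain a classification for all groups $G$ (cf.\ Remark \ref{R:open}).

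We use the covering theory of \cite{DI} and a criterion of Iyama \cite{I3}, in the silting form given by Hanihara and Iyama \cite{HI}. Our constructions were suggested by Ladkani's derived equivalences between Auslander algebras and tensor products \cite{Lad}, and by Hanihara's work on roots of the Auslander--Reiten translation \cite{Han}. The obstruction needs an auxiliary fact on graded Cartan matrices, due to Wilson \cite{Wil} for positive gradings. We include a proof for the gradings we need, based on the idea of iterated traces \cite{BN,CP}.

The paper is organized as follows. Section \ref{S:prelim} fixes notation. Section \ref{S:existence} contains the two general constructions, and Section \ref{S:G2} deals with type $\bG_2$. In Section \ref{S:obstruction} we prove the necessary condition, and in Section \ref{S:classification} the classification. We close with an example.

\section{Preliminaries}\label{S:prelim}

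We work over an algebraically closed field $\bK$ of arbitrary characteristic, and write $D=\Hom_\bK(-,\bK)$.

\subsection{Mesh categories}
Let $\Delta$ be a simply laced Dynkin diagram with $r\geq2$ vertices and Coxeter number $h$. Let $\cT$ be the bounded derived category of a quiver of type $\Delta$, with suspension $\Sigma$, Auslander--Reiten translation $\tau$ and Serre functor $\nu=\tau\Sigma$. Its indecomposable objects form the mesh category $\cC=\bK(\bZ\Delta)$ \cite{Happel}. As $\Delta$ is a tree, automorphisms of $\cC$ that agree on objects are isomorphic. We may therefore regard $\tau$, $\Sigma$ and $\nu$ as automorphisms of $\bZ\Delta$. They are central, and $\Sigma^2=\tau^{-h}$.

Fix a \emph{height function} $\ell$ on the vertices of $\bZ\Delta$, increasing by $1$ along each arrow. Then $\tau^{-1}$ raises heights by $2$, $\Sigma$ raises them by $h$, and
\begin{equation}\label{E:heights}
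\cT(x,y)\neq0\quad\Longrightarrow\quad 0\leq \ell(y)-\ell(x)\leq h-2 .
\end{equation}

\subsection{Mesh algebras}
A \emph{mesh algebra} is an orbit algebra $\cC/G$, where $G$ is generated by an automorphism of $\bZ\Delta$ of infinite order. If $h$ is even, that is, if $\Delta\neq\bA_{2n}$, then $G=\langle\sigma\tau^m\rangle$ with $m\geq1$ and $\sigma$ an automorphism of $\Delta$, acting on $\bZ\Delta$ without changing heights.

The mesh algebras \emph{of generalized Dynkin type} \cite{ES} are the following.
\begin{enumerate}
\item The preprojective algebras $P(\Delta)=\cC/\langle\tau\rangle$.
\item The algebras $P(\bB_k)$, $P(\bC_n)$ and $P(\bF_4)$. They are $\cC/\langle\sigma\tau\rangle$ with $\sigma$ of order $2$, for $\Delta=\bA_{2k-1}$, $\bD_{n+1}$ and $\bE_6$ respectively. Here $k,n\geq2$, and $\bC_2=\bB_2$.
\item The algebra $P(\bG_2)=\cC/\langle\sigma\tau\rangle$, for $\Delta=\bD_4$ and $\sigma$ of order $3$.
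\item The algebras $P(\bL_n)=\cC/\langle\rho\rangle$, for $\Delta=\bA_{2n}$ and $\rho^2=\tau$.
\end{enumerate}

\subsection{The stable category}
Let $\modu\cC$ be the category of finite dimensional contravariant functors on $\cC$. The module $P_x=\cT(-,x)$ is the projective cover of the simple module $S_x$, and $P_{\nu x}$ is its injective hull. The stable category $\cD$ of $\modu \cC$ has suspension $[1]=\Omega^{-1}$. It is equivalent to the bounded derived category of an algebra of finite global dimension \cite[Section~4]{IO}.

Automorphisms $g$ of $\bZ\Delta$ act on modules, with $gP_x=P_{gx}$. Triangles in $\cT$ give projective resolutions, so $[3]\cong\Sigma$ on $\cD$. Hence the Serre functor of $\cD$ is $\bS=\nu[-1]\cong\tau[2]$, and
\begin{equation}\label{E:Sd}
\bS_d:=\bS[-d]\cong\tau[2-d].
\end{equation}

\subsection{Cluster tilting modules}
\begin{definition}
A functorially finite subcategory $\cU$ of an abelian or triangulated category is \emph{$d$-cluster tilting} if
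\[
\cU=\{V\mid \Ext^i(\cU,V)=0\text{ for }0<i<d\}=\{V\mid \Ext^i(V,\cU)=0\text{ for }0<i<d\}.
\]
A module $M$ is \emph{$d$-cluster tilting} if $\add M$ is.
\end{definition}

In a triangulated category with Serre functor $\bS$, every $d$-cluster tilting subcategory is stable under $\bS[-d]$ \cite[Proposition~3.4]{IY}. A $d$-cluster tilting subcategory of $\modu\cC$ is \emph{locally bounded} if each vertex lies in the support of only finitely many of its indecomposables.

\begin{thm}[{\cite[Corollary~2.14]{DI}}]\label{T:DI}
Push-down induces a bijection between the locally bounded $G$-equivariant $d$-cluster tilting subcategories of $\modu\cC$ and the basic $d$-cluster tilting modules of $\cC/G$.
\end{thm}

\section{Existence of higher cluster tilting modules}\label{S:existence}

In this section $h=2q$ is even, and $s,t$ denote even integers.

\subsection{Truncated projectives}
Let $\cP_s$ be the slice of vertices of height $s$ or $s+1$, and put $\cH_s=\add\{x\mid s\leq\ell(x)<s+h\}\subset\cT$. Then $\cH_s$ is the module category of a quiver of type $\Delta$, with indecomposable projectives $\cP_s$, and $\cT\simeq D^b(\cH_s)$.

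\begin{definition}
For a vertex $x$, let $U(x,s)$ be the quotient of $P_x$ by its part of height less than $s$.
\end{definition}

By \eqref{E:heights}, the module $U(x,s)$ is zero or projective unless $s\leq\ell(x)<s+h-2$. For $x\in\cH_{s-2}$, a projective resolution in $\cH_{s-2}$ gives a triangle $p_1\to p_0\to x\to\Sigma p_1$ with $p_0,p_1\in\add\cP_{s-2}$. A vertex of height less than $s$ has no nonzero map to $\Sigma p_1$, so $U(x,s)$ is the cokernel of $P_{p_0}\to P_x$. Put
\[
z_{3j}=\Sigma^{-j}x,\qquad z_{3j+1}=\Sigma^{-j}p_0,\qquad z_{3j+2}=\Sigma^{-j}p_1 .
\]
The $P_{z_i}$ form a complete resolution of $U(x,s)$. So for every module $V$,
\begin{equation}\label{E:tate}
\cD(U(x,s),V[i])=H^i\bigl(\cdots\to V(z_{-1})\to V(z_0)\to V(z_1)\to\cdots\bigr).
\end{equation}

\begin{lemma}\label{L:ext}
If $\cT(x,\Sigma^jy)=0$ for all $j>0$, then $\cD(U(x,s),U(y,t)[i])=0$ for all $i>0$ and all $s,t$.
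\end{lemma}

\begin{proof}
We may assume $x\in\cH_{s-2}$. Put $V=U(y,t)$. The objects $z_{3j+1}$ and $z_{3j+2}$ lie in $\add\cP_{s-2-jh}$, and $z_{3j}$ has height at least $s-2-jh$. Since $s$, $t$ and $h$ are even, there are two cases for each $j$. Either $V(z_{3j+1})=V(z_{3j+2})=0$, or $V$ agrees with $\cT(-,y)$ on $z_{3j},z_{3j+1},z_{3j+2}$. The complex $\cT(z_\bullet,y)$ is exact, so in both cases \eqref{E:tate} vanishes for $i=3j+1$.

Now let $j\geq0$, so that $\cT(z_{3j+3},y)=0$. Then $V(z_{3j+3})=0$, and in both cases $V(z_{3j+1})\to V(z_{3j+2})$ is onto. Thus \eqref{E:tate} vanishes for $i=3j+2$ and $i=3j+3$.
\end{proof}

For $x\in\cH_s$, let $\iota_s(x)$ be the restriction of $P_x$ to $\cP_s$, extended by zero. The functor $\iota_s\colon\cH_s\to\modu\cC$ is exact, so it induces a triangle functor $\iota_s\colon\cT\to\cD$. There are exact sequences
\begin{equation}\label{E:layers}
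0\to\iota_s(x)\to U(x,s)\to U(x,s+2)\to0\qquad(x\in\cH_s).
\end{equation}
For $x\in\cH_s$ we have $\iota_{s+h}(\Sigma x)=\Sigma\iota_s(x)\cong\iota_s(x)[3]$. Shifting $x$, we obtain
\begin{equation}\label{E:period}
\iota_{s+h}(x)\cong\iota_s(x)[2]\qquad\text{for every vertex }x.
\end{equation}
We say that a thick subcategory $\cE$ of $\cD$ \emph{covers} $s$ if it contains $\iota_s(\cT)$, or equivalently the simples $S_x$ with $x\in\cP_s$. This depends only on $s$ modulo $h$. If $\cE$ covers every $s$, then $\cE=\cD$.

\subsection{A criterion}
The next lemma is a case of \cite[Theorem~4.8]{HI}, which extends \cite[Theorem~1.23]{I3}. We include the short proof.

\begin{lemma}\label{L:criterion}
Let $d\geq2$ and $F=\bS_d^{-1}$. Suppose that $T$ generates $\cD$ as a thick subcategory, and that $\cD(T,T[i])=0=\cD(T,FT[i])$ for $i>0$. If $\cU=\add\{F^jT\mid j\in\bZ\}$ is functorially finite, then it is $d$-cluster tilting.
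\end{lemma}

\begin{proof}
The object $T$ is silting. So there is a bounded t-structure on $\cD$ in which $\cD^{\leq0}$ and $\cD^{\geq0}$ are defined by the vanishing of $\cD(T,-[i])$ for $i>0$ and for $i<0$ respectively \cite{KY}. As $FT\in\cD^{\leq0}$, we have $F^{-1}\cD^{\geq0}\subset\cD^{\geq0}$, and hence $F\cD^{\leq0}\subset\cD^{\leq0}$.

Serre duality gives $\cD(V,V'[i])\cong D\cD(FV',V[d-i])$. It follows that $\cD(T,F^jT[i])=0$ for $0<i<d$, both for $j\geq0$ and for $j<0$. It also follows that the two orthogonal categories of $\cU$ coincide, and that $\cD(\cD^{\geq d},\cD^{\leq0}[1])=0$.

Let $V$ be indecomposable with $\cD(\cU,V[i])=0$ for $0<i<d$. The truncation triangle of each $F^jV$ has outer terms in $\cD^{\leq0}$ and $\cD^{\geq d}$, so it splits. Thus $F^jV$ lies in one of these two categories. By \eqref{E:Sd}, $F^h$ is a positive shift. After replacing $V$ by some $F^jV$, we may therefore assume $V\in\cD^{\leq0}$ and $F^{-1}V\in\cD^{\geq d}$. A right $\add T$-approximation gives a triangle $Y\to T'\to V\to Y[1]$ with $Y\in\cD^{\leq0}$. It splits, since $\cD(V,Y[1])\cong D\cD(Y,F^{-1}V[d-1])=0$. Hence $V\in\add T$.
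\end{proof}

\subsection{Two constructions}
For $e\geq1$, put
\[
d=3e-1,\qquad w=q(e-1)+1,\qquad f=\tau^{-1}\Sigma^{e-1}.
\]
The automorphism $f$ raises heights by $2w$. It acts on $\cT$ as $(\nu\Sigma^{-e})^{-1}$. By \eqref{E:Sd} it acts on $\cD$ as $\bS_d^{-1}$.

\begin{thm}\label{T:existence}
Let $h=2q$ and $G=\langle\sigma\tau^m\rangle$. The mesh algebra $\cC/G$ has a $(3e-1)$-cluster tilting module in each of the following cases.
\begin{enumerate}
\item[(a)] The category $\cT$ has a $G$-equivariant $e$-cluster tilting subcategory $\cX$. One may then take the push-downs of the modules $U(x,s)$ with $x\in\cX$, together with the projectives.
\item[(b)] The integer $w=q(e-1)+1$ divides $(q-1)m$.
\end{enumerate}
\end{thm}

\begin{proof}
Each vertex lies in the support of only finitely many modules $U(x,s)$ and $P_x$. So the additive hull of any set of these modules is locally bounded and functorially finite. By Theorem \ref{T:DI}, it suffices to find a sum $T$ of modules $U(x,s)$ that satisfies the hypotheses of Lemma \ref{L:criterion} and for which $\add\{f^jT\}$ is $G$-equivariant. Write $\cE$ for the thick subcategory generated by $T$.

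(a) The subcategory $\cX$ is $f$-equivariant, and the vertices with height in $[0,2w)$ form the standard fundamental domain for $f$. Let $Z$ be the sum of those that lie in $\cX$. Then $Z$ is silting: it generates $\cT$, and $\cT(Z,\Sigma^jZ)=0$ for $j>0$. This is \cite[Proposition~2.4]{BRT} for $e\geq2$, while for $e=1$ the object $Z$ is the slice $\cP_0$. By \eqref{E:heights}, also $\cT(Z,\Sigma^jfZ)=0$ for $j>0$.

Let $T$ be the sum of the nonzero non-projective $U(x,s)$ with $x$ a summand of $Z$. Lemma \ref{L:ext} gives the required vanishing. For each summand $x$ of $Z$, the sequences \eqref{E:layers} show that $\iota_s(x)\in\cE$ for $q$ consecutive even values of $s$. By \eqref{E:period} this holds for all $s$. As $Z$ generates $\cT$, we get $\cE=\cD$. Finally, $\add\{f^jT\}$ is the additive hull of all $U(x,s)$ with $x\in\cX$, so it is $G$-equivariant.

(b) Put $b=\gcd(m,w)$ and $a=w/b$. By assumption $c=(q-1)/a$ is an integer. Since $a(b+c)=qe$ and $a$ is coprime to $q$, we have $b\equiv-c\pmod q$. Set
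\[
T_0=\bigoplus_{x\in\cP_0}\ \bigoplus_{-2c<s\leq0}U(x,s),\qquad T_\lambda=\tau^{-\lambda b}T_0,\qquad T=T_0\oplus\dots\oplus T_{a-1}.
\]
Every automorphism of $\bZ\Delta$ that raises heights by $2\lambda b$ sends $T_0$ to $T_\lambda$. So $fT_\lambda=T_{\lambda+a}$, and $G$ permutes the $T_\lambda$.

We need $\cD(T_0,T_\lambda[i])=0$ for $i>0$ and $\lambda>-a$. For $\lambda\geq0$ this follows from \eqref{E:heights} and Lemma \ref{L:ext}. Let $-a<\lambda<0$. Then $T_\lambda$ and $V=\tau^{\lambda c}T_0$ differ by a power of $\Sigma\cong[3]$. The module $V$ is supported in heights between $2$ and $h-1-2c$. For a summand $U(x,s)$ of $T_0$, the objects $z_i$ have heights at most $1$ if $i\geq0$, and at least $s-2+h\geq h-2c$ if $i<0$. So the whole complex in \eqref{E:tate} is zero.

The slice $\cP_0$ generates $\cT$. Hence, by \eqref{E:layers}, the thick subcategory generated by $T_0$ covers each $s$ with $-2c<s\leq0$. Since $b\equiv-c\pmod q$, it follows that $\cE$ covers $0,-2,\dots,4-h$. For $x\in\cP_0$, the projective $P_x$ is filtered by the $\iota_s(x)$ with $2-h\leq s\leq0$. So $\cE$ covers $2-h$ as well, and $\cE=\cD$.
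\end{proof}

For $e=1$, condition (a) always holds, with $\cX=\cT$. This is the existence theorem of \cite{EGL}. The algebras $P(\bL_n)$ show that (a) does not suffice when $h$ is odd.

\begin{corollary}\label{C:Cn}
Let $\La=P(\bC_n)$ with $n\geq2$, and let $P$ be the indecomposable projective at one of the two vertices moved by $\sigma$. Then
\[
\La\oplus\bigoplus_{j=1}^{n-1}P/\rad^{2j-1}P
\]
is a $5$-cluster tilting module.
\end{corollary}

\begin{proof}
Put $g=\sigma\tau^{-1}$, which generates $G$. We have $h=2n$ and $\Sigma=\sigma^{n+1}\tau^{-n}=\sigma g^n$. Let $x$ be a vertex of $\bZ\bD_{n+1}$ corresponding to $P$, and choose $\ell$ with $\ell(x)$ even. Knitting shows that the vertices $y$ with $\sigma y\neq y$ and $\cT(x,y)\neq0$ are $x,gx,\dots,g^{n-1}x$. None of them lies in $\Sigma Gx=\sigma Gx$, so $\cX=\add Gx$ is rigid.

As $\tau^{-1}\Sigma=g^{n+1}$, the subcategory $\cX$ is the preimage of a rigid object with $n+1$ summands in the cluster category of type $\bD_{n+1}$. It is therefore $2$-cluster tilting \cite{BMRRT}. Now apply Theorem \ref{T:existence}(a) with $e=2$. The non-projective modules $U(x,s)$ have Loewy lengths $1,3,\dots,2n-3$.
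\end{proof}

\section{The mesh algebra of type $\bG_2$}\label{S:G2}

Let $\La=P(\bG_2)$. A $\La$-module $V$ consists of vector spaces $V_c$ and $V_i$ for $i\in\bZ/3$, with maps $a_i\colon V_i\to V_c$ and $b_i\colon V_c\to V_i$ such that
\[
b_{i+1}a_i=0,\qquad x_0+x_1+x_2=0,\qquad\text{where }x_i=a_ib_i .
\]
The projective $P_i$ has radical layers $S_i,\ S_c,\ S_i\oplus S_{i+2},\ S_c,\ S_{i+2}$. Put
\[
X=P_0/\La b_2a_0,\qquad Q=P_0/\soc P_0\cong\Omega^2S_2,\qquad R=\rad P_1=\Omega S_1\cong P_c/\La b_2 .
\]
The module $X$ is uniserial with composition factors $S_0,S_c,S_0$. The modules $Q$ and $R$ have dimension $5$.

\begin{thm}\label{T:G2}
The module $M=\La\oplus S_0\oplus X\oplus Q\oplus R$ is $3$-cluster tilting.
\end{thm}

\begin{proof}
The anti-automorphism exchanging $a_i$ and $b_{-i}$ induces a duality that fixes $S_0$ and $X$ and exchanges $Q$ and $R$. So it suffices to show, for $V$ without projective summands, that $\Ext^1(M,V)=\Ext^2(M,V)=0$ if and only if $V\in\add M$. Paths of length $4$ lie in the socle of $\La$, so they act as zero on $V$.

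The projective resolutions of $S_i$ and $X$ have period $3$. They show that $\Ext^*(S_i,V)$ and $\Ext^*(X,V)$ are the cohomology of the $3$-periodic complexes
\[
V_i\xrightarrow{a_i}V_c\xrightarrow{b_{i+1}}V_{i+1}\xrightarrow{0}V_i\to\cdots
\qquad\text{and}\qquad
V_0\xrightarrow{b_2a_0}V_2\xrightarrow{b_1a_2}V_1\xrightarrow{b_0a_1}V_0\to\cdots .
\]
Thus $\Ext^1$ and $\Ext^2$ from $S_0\oplus R\oplus Q$ vanish exactly when $b_1,b_2$ are surjective, $a_1,a_2$ are injective, $\ker b_1=\im a_0$ and $\ker b_0=\im a_2$. In that case $x_1x_2=0$ forces $b_1a_2=0$. So $\Ext^1(M,V)=\Ext^2(M,V)=0$ is equivalent to
\begin{equation}\label{E:G2}
b_1,\ b_2a_0\text{ surjective},\qquad a_2,\ b_0a_1\text{ injective},\qquad \ker b_1=\im a_0,\qquad\ker b_0=\im a_2 .
\end{equation}
Inspection of their bases of paths shows that $S_0$, $X$, $Q$ and $R$ satisfy \eqref{E:G2}.

Conversely, assume \eqref{E:G2}. Put $A=\im a_0=\ker x_1$ and $B=\ker b_0=\im x_2$. Then $x_2A=B$ and $\im x_1\cap B=0$. Since all products $x_ix_j$ vanish, $\im x_1\oplus B\subset A\cap\ker x_2$. We can therefore choose subspaces $C\subset\ker x_2$, $A'$ and $A''$ with
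\[
V_c=C\oplus A,\qquad A=A'\oplus(A\cap\ker x_2),\qquad A\cap\ker x_2=x_1C\oplus B\oplus A''.
\]
Then $b_1\colon C\to V_1$, $b_2\colon A'\to V_2$ and $x_2\colon A'\to B$ are bijective. The map $b_0$ sends $C\oplus x_1C\oplus A'\oplus A''$ bijectively onto $\im b_0$, and $a_0(\im b_0)=\im(x_1+x_2)=x_1C\oplus B$.

Choose $Y',Y''\subset V_0$ that $a_0$ maps bijectively onto $A',A''$. Then $V_0=\im b_0\oplus Y'\oplus Y''\oplus Z$ for some $Z\subset\ker a_0$. The subspaces $C,Y',Y'',Z$ generate $V$, and $b_2C=0=b_2a_0Y''$. This gives a surjection
\[
(R\otimes C)\oplus(Q\otimes Y')\oplus(X\otimes Y'')\oplus(S_0\otimes Z)\to V .
\]
Both sides have dimension $5\dim C+5\dim A'+3\dim A''+\dim Z$, so it is an isomorphism.
\end{proof}

Let $\gamma$ be the automorphism of $\La$ induced by $\sigma$. By \cite{EGL}, basic maximal rigid modules in types $\bB_k$, $\bC_n$ and $\bF_4$ are $2$-cluster tilting and equivariant under the corresponding automorphism. Both properties fail in type $\bG_2$.

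\begin{corollary}\label{C:G2}
The module $M$ is maximal rigid. It is neither $2$-cluster tilting nor $\gamma$-equivariant.
\end{corollary}

\begin{proof}
In the stable category of $\La$, the subcategory $\add M$ is stable under $\bS_3$. Serre duality gives $\Ext^2(M,V)\cong D\Ext^1(V,\bS_3M)$. So if $M\oplus V$ is rigid, then $V\in\add M$ by Theorem \ref{T:G2}. The module $V=\Omega^{-1}S_0$ satisfies $\Ext^1(M,V)=0$, but $V\notin\add M$ because $\Ext^1(V,S_0)\neq0$. Finally, $\gamma$ permutes $S_0,S_1,S_2$ cyclically, and only $S_0$ is a summand of $M$.
\end{proof}

\section{An obstruction}\label{S:obstruction}

\subsection{Graded Cartan matrices}
Let $E$ be a finite dimensional $\bZ$-graded algebra, with orthogonal idempotents $e_1,\dots,e_n\in E_0$ summing to $1$. Its graded Cartan matrix is $C(t)=\bigl(\sum_j\dim(e_iE_je_k)\,t^j\bigr)_{i,k}$, where $t$ is now an indeterminate. The grading need not be positive.

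\begin{lemma}\label{L:Cartan}
Suppose that $E$ is basic of finite global dimension, that the $e_i$ are primitive, and that the ground field is algebraically closed of characteristic $0$. Then $\det C(t)=\pm1$.
\end{lemma}

\begin{proof}
We call the grading of $E$ the \emph{weight}, written $|a|$, and reserve \emph{degree} for complexes. Elements of nonzero weight lie in the radical $J$. Put $S=\bigoplus\bK e_i$. Let $\epsilon\colon P\to E$ be the minimal graded projective bimodule resolution, with differential $\partial$. It is finite, with $P_i=E\otimes_SV_i\otimes_SE$ and $V_0=S$.

Let $R(t)$ be the alternating sum of the graded dimension matrices of the $V_i$. The resolution $P\otimes_ES$ of $S$ shows that $C(t)R(t)=1$, in any characteristic. So $\det R(t)=\pm t^k$, and we must show $k=0$.

For a bimodule $M$, write $\langle M\rangle=M/[E,M]$. We use the same letter for a bimodule map and the map it induces on these quotients. Put $K=\langle P\rangle$. Commutators and supertraces are graded, so $\str[\partial,\phi]=0$ for every $\phi$. Let $N$ be the bimodule endomorphism of $P$ that multiplies $a\otimes v\otimes b$ by $|v|$. Its supertrace on $K$ is
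\[
\str N=\operatorname{tr}\bigl(R'(1)C(1)\bigr)=k .
\]

\textbf{Step 1: Derivatives.} On $P$ and on $P\otimes_EP$, let $D_l$ multiply a tensor by the weight of its leftmost factor $E$. For a bimodule map $\phi$ between these complexes, $L\phi=D_l\phi-\phi D_l$ is again a bimodule map. Its image lies in $J$ times the target, and $L(\phi\psi)=(L\phi)\psi+\phi(L\psi)$.

Put $\delta=L\partial$ on $P$. Then $[\partial,\delta]=0$, and $L$ sends the differential of $P\otimes_EP$ to $\delta\otimes1$. Define $\delta'$ in the same way using the rightmost factor. Since $\partial$ preserves the total weight,
\begin{equation}\label{E:N}
\delta+\delta'=[\partial,N].
\end{equation}

\textbf{Step 2: Contractions.} Call a map $\theta\colon K\to K$ of degree $1$ a \emph{contraction} if $[\partial,\theta]=1-j\epsilon$ for some linear map $j\colon\langle E\rangle\to K_0$. One is constructed in Step 3.

As $E$ has finite global dimension, Lenzing's theorem \cite{Len} gives $J\subset[E,E]$. Hence $\epsilon\delta=0$ on $K$. Also $\delta K_0=0$. So every contraction satisfies $[\partial,\theta\delta]=\delta=\delta[\partial,\theta]$. For any map $B\colon K\to K$ of degree $1$, it follows that
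\[
\str(\delta B)=\str([\partial,\theta\delta]B)=-\str(\theta\delta[\partial,B]).
\]
Therefore $\str(\delta B)=0$ if $[\partial,B]=0$, and $\str(\delta\theta)$ is the same for all contractions $\theta$. The same holds for $\delta'$.

\textbf{Step 3: A particular contraction.} Put $p_1=1\otimes\epsilon$ and $p_2=\epsilon\otimes1$, which are maps $P\otimes_EP\to P$. They are homotopic, say $[\partial,\eta]=p_2-p_1$. The map $(p_1,p_2)\colon P\otimes_EP\to P\times_EP$ is surjective with acyclic kernel $\ker\epsilon\otimes_E\ker\epsilon$. So there is a chain map $\kappa\colon P\to P\otimes_EP$ of bimodules with $p_1\kappa=p_2\kappa=1$.

We use the twisted trace of \cite{PS}. Let $Q,M,M'$ be bounded complexes of finite dimensional bimodules. Suppose that $Q$ is projective as a left module, with homogeneous dual basis $(u_i,\varphi_i)$. A bimodule map $X\colon Q\otimes_EM\to M'\otimes_EQ$ induces
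\[
\Tr_Q(X)\colon\langle M\rangle\to\langle M'\rangle,\qquad m\mapsto\sum_i\pm(1\otimes\varphi_i)X(u_i\otimes m),
\]
with Koszul signs. This operation commutes with differentials, is natural in $M$ and $M'$, and is cyclic in $Q$. Moreover $\Tr_E(X)=X$.

Put $\theta=\Tr_P(\kappa\eta)$. By cyclicity $\Tr_P(\kappa p_2)=p_1\kappa=1$. By naturality $\Tr_P(\kappa p_1)$ factors through $\epsilon$. So $\theta$ is a contraction.

Let $\omega$ be the chain automorphism of $\langle P\otimes_EP\rangle$ that exchanges the two factors. Then $p_1\omega=p_2$ and $p_2\omega=p_1$. We claim that every bimodule endomorphism $X$ of $P\otimes_EP$ of degree $0$ satisfies
\begin{equation}\label{E:double}
\str\Tr_P(X)=\str(\omega X).
\end{equation}
Only components $Q\otimes_EM\to M\otimes_EQ$ contribute, where $Q=P_i$ and $M=P_j$. They carry the sign $(-1)^{i+j+ij}$ on both sides. Passing to direct summands, we may take $Q=M=E\otimes E$. Write $X(1\otimes x\otimes1)=\sum u\otimes y\otimes v$, where $x$ runs through a basis of $E$ with dual basis $x^*$. Up to these signs, the two maps are
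\[
z\mapsto\sum_x\sum x^*(vz)\,yu\quad\text{on }E,\qquad x\otimes z\mapsto\sum vzu\otimes y\quad\text{on }E\otimes E .
\]
Both have trace $\sum_x\sum x^*(vyu)$, which proves \eqref{E:double}.

\textbf{Step 4: Vanishing.} Applying $L$ to $\partial\kappa=\kappa\partial$ gives $(\delta\otimes1)\kappa=\kappa\delta-[\partial,L\kappa]$. By naturality and \eqref{E:double},
\begin{align*}
\str(\delta\theta)=\str\bigl(\omega(\delta\otimes1)\kappa\eta\bigr)
&=\str(\omega\kappa\delta\eta)+\str\bigl(\omega(L\kappa)(p_2-p_1)\bigr)\\
&=\str(\delta\,\eta\omega\kappa)+\str\bigl((p_1-p_2)L\kappa\bigr).
\end{align*}
The first term vanishes by Step 2, because $[\partial,\eta\omega\kappa]=(p_1-p_2)\kappa=0$. The second vanishes because $(p_1-p_2)L\kappa$ is a bimodule endomorphism of $P$ with image in $JP$, and so is nilpotent. Thus $\str(\delta\theta)=0$.

The same argument for $E^{\mathrm{op}}$ gives $\str(\delta'\theta')=0$ for some contraction $\theta'$. By Step 2, $\str(\delta'\theta)=0$. Since $N$ vanishes on $K_0$, equation \eqref{E:N} now yields
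\[
0=\str([\partial,N]\theta)=-\str(N[\partial,\theta])=-\str N=-k. \qedhere
\]
\end{proof}

\subsection{Counting orbits}
We return to the notation $h=2q$, $d=3e-1$, $w$ and $f$ of Section \ref{S:existence}, and assume $e\geq2$. Let $\cM$ be a locally bounded $d$-cluster tilting subcategory of $\modu\cC$. It is $f$-equivariant, as $f$ acts as $\bS_d^{-1}$.

Let $M_1,\dots,M_n$ represent the $f$-orbits of indecomposables in $\cM$, and let $M$ be their sum. By Theorem \ref{T:DI}, the graded algebra $E=\bigoplus_j\Hom(M,f^jM)$ is the endomorphism algebra of a basic $d$-cluster tilting module of $\cC/\langle f\rangle$. So it has finite global dimension \cite{I2}. Up to transposition, its graded Cartan matrix is $C_{ik}(t)=\sum_j\dim\Hom(M_i,f^jM_k)\,t^j$.

\begin{lemma}\label{L:lift}
In every characteristic, $\det C(t)=\pm1$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Cartan} we may assume that $\bK$ has characteristic $p>0$. Let $W$ be its ring of Witt vectors. The mesh category over $W$ has free morphism modules, since their dimensions over a field do not depend on the field. We have $d\geq5$, so $\Ext^2(M_i,M_i)=0$. Hence each $M_i$ lifts to a module $\tilde M_i$ that is free of finite rank over $W$ (apply \cite{ADS} to a finite interval of heights). Since $\Ext^1(M,f^jM)=0$, all homomorphisms lift. So $\tilde E=\bigoplus_j\Hom(\tilde M,f^j\tilde M)$ is a graded $W$-algebra, free of finite rank, with $\tilde E/p\tilde E=E$.

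Let $E'$ be the scalar extension of $\tilde E$ to an algebraic closure of the fraction field of $W$. Its graded Cartan matrix for the idempotents $e_i$ is still $C(t)$. The minimal bimodule resolution of $\tilde E$ reduces to that of $E$, so $E'$ has finite global dimension. By Lenzing's theorem and Nakayama's lemma, the $e_i$ span $\tilde E/[\tilde E,\tilde E]$. So $E'$ has $n'\leq n$ simple modules.

Decomposing the modules $E'e_i$ into indecomposable graded projectives gives $C(t)=Y(t^{-1})^{\mathrm T}C'(t)Y(t)$. Here $Y$ is an $n'\times n$ matrix over $\bZ[t^{\pm1}]$, and $C'$ belongs to the graded basic algebra of $E'$. As $\det C(t)$ is a unit, $n'=n$ and $\det Y=\pm t^j$ for some $j$. Hence $\det C(t)=\det C'(t)=\pm1$, by Lemma \ref{L:Cartan}.
\end{proof}

\begin{thm}\label{T:obstruction}
Let $h=2q$ and $G=\langle\sigma\tau^m\rangle$. If $\cC/G$ has a $(3e-1)$-cluster tilting module, then $w=q(e-1)+1$ divides $r(q-1)m$.
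\end{thm}

\begin{proof}
We may assume $e\geq2$. Let $\cM$ be the $G$-equivariant subcategory given by Theorem \ref{T:DI}, and let $u$ be the number of non-projective $M_i$. We first show that $u=r(q-1)$.

For $Y\in\cM$, define column vectors by
\[
\alpha(Y)_i=\sum_j\dim\Hom(f^jM_i,Y)\,t^j,\qquad\beta(Y)_i=\sum_j\dim\Hom(Y,f^jM_i)\,t^j .
\]
Both are multiplied by $t$ when $Y$ is replaced by $fY$. The $\alpha(M_k)$ are the columns of $C(t^{-1})$, and the $\beta(M_k)$ are those of $C(t)^{\mathrm T}$. So $\Psi=C(t)^{\mathrm T}C(t^{-1})^{-1}$ satisfies $\Psi\alpha(Y)=\beta(Y)$ for all $Y\in\cM$. By Lemma \ref{L:lift}, $\det\Psi=1$.

If $M_k$ is not projective, there is a $d$-almost split sequence \cite{I1}
\[
0\to f^{-1}M_k\to Y_d\to\dots\to Y_1\to M_k\to0
\]
in $\cM$. Under $\Hom(\cM,-)$ it resolves the simple functor at $M_k$, and under $\Hom(-,\cM)$ it resolves the simple functor at $f^{-1}M_k$. Taking alternating sums gives $\Psi\mathbf e_k=\pm t^{-1}\mathbf e_k$ for the standard basis vector $\mathbf e_k$. For projectives we have $\Psi\alpha(P_x)=\beta(P_x)=\alpha(P_{\nu x})$.

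Let $x$ run through the $rw$ vertices with height in $[0,2w)$, which represent the $f$-orbits of vertices. By \eqref{E:heights}, the block of $C(t)$ indexed by these $P_x$ has entries in $\bZ[t]$ and is unitriangular at $t=0$. So the $\alpha(P_x)$, together with the $u$ vectors $\mathbf e_k$ above, form a basis of $\mathbb Q(t)^n$. In this basis $\Psi$ is a monomial matrix. Write $\nu x=f^{b_x}x'$ with $x'$ a representative. Then $x\mapsto x'$ is a permutation, and summing heights gives $2w\sum b_x=rw(h-2)$. Therefore
\[
1=\det\Psi=\pm t^{\sum b_x-u}=\pm t^{r(q-1)-u},
\]
and $u=r(q-1)$.

The group $G$ acts on the $u$ non-projective $f$-orbits. The lowest height in the support of a module, taken modulo $2w$, is an invariant of its $f$-orbit. The generator of $G$ changes it by $-2m$. So every $G$-orbit has length divisible by $w/\gcd(m,w)$, and this number divides $r(q-1)$.
\end{proof}

Together with Theorem \ref{T:existence}(b), this gives the following.

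\begin{corollary}
If $w$ is coprime to $r$, then $\cC/\langle\sigma\tau^m\rangle$ has a $(3e-1)$-cluster tilting module if and only if $w$ divides $(q-1)m$. In particular, for $\Delta=\bE_6$ and any $e\geq1$, it has one if and only if $6e-5$ divides $5m$.
\end{corollary}

\section{The classification}\label{S:classification}

\begin{thm}\label{T:classification}
Let $\La$ be a non-semisimple mesh algebra of generalized Dynkin type, and let $d\geq2$. Then $\La$ has a $d$-cluster tilting module if and only if one of the following holds.
\begin{enumerate}
\item $d=2$ and $\La$ is not of type $\bL_n$.
\item $d=3$ and $\La=P(\bG_2)$.
\item $d=5$ and $\La=P(\bB_2)$ or $\La=P(\bC_n)$ with $n\geq3$.
\end{enumerate}
\end{thm}

\begin{proof}
The case $d=2$ is known \cite{GLS1,Asai,EGL}. Existence in (2) and (3) is Theorem \ref{T:G2} and Corollary \ref{C:Cn}.

Suppose that $\La=\cC/G$ has a $d$-cluster tilting module with $d\geq3$. Let $\cU\subset\cD$ be the corresponding $d$-cluster tilting subcategory. It is nonzero, and it is stable under $G$ and under $\tau[2-d]$. The subgroup
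\[
I=\{j\in\bZ\mid\cU[j]=\cU\}
\]
contains no $j$ with $0<j<d$, since $\cD(\cU,\cU[j])=0$ for such $j$.

In the simply laced types and in type $\bL_n$ we have $\tau\in G$. So $d-2\in I$, which is impossible. In type $\bG_2$ we have $\Sigma=\tau^{-3}\in G$. So $3\in I$, and $d=3$.

In types $\bB_k$, $\bC_n$ and $\bF_4$ we have $\tau^2\in G$, so $2(d-2)\in I$. As $h$ is even, $\Sigma^2=\tau^{-h}\in G$, so $6\in I$. Since $2\notin I$, we get $3\mid d-2$ and $d\leq6$. Hence $d=5$.

Theorem \ref{T:obstruction} with $e=2$ and $m=1$ now shows that $q+1$ divides $r(q-1)$, and hence $2r$. In type $\bF_4$ this reads $7\mid12$, which is false. In type $\bB_k$ it reads $k+1\mid4k-2$, so $k+1\mid6$ and $k\in\{2,5\}$. For $k=5$ we have $\Sigma=\sigma\tau^{-5}\in G$, so $3\in I$, which is impossible. This leaves $\bB_2$ and $\bC_n$.
\end{proof}

\begin{remark}\label{R:open}
We do not know the corresponding classification for all mesh algebras $\cC/G$. For example, take $\Delta=\bE_8$, $G=\langle\tau^2\rangle$ and $d=5$. Here $w=16$, $r=8$ and $(q-1)m=28$. So the condition of Theorem \ref{T:obstruction} holds, while condition (b) of Theorem \ref{T:existence} fails. Condition (a) fails by \cite{BIKR}.
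\end{remark}

\section{An example}

Let $\La=P(\bC_3)$. Label $\bD_4$ so that $2$ is the central vertex and $\sigma$ exchanges $0$ and $1$. Corollary \ref{C:Cn} gives the $5$-cluster tilting module $\La\oplus S_0\oplus Y$ with $Y=P_0/\rad^3P_0$. In terms of radical layers,
\[
P_0=\begin{matrix}0\\2\\0\ \ 3\\2\\0\end{matrix}\,,\qquad\qquad Y=\begin{matrix}0\\2\\0\ \ 3\end{matrix}\,.
\]
The minimal projective resolutions have period $6$, with the following terms.
\[
\begin{array}{c|cccccc}
\text{degree}&0&1&2&3&4&5\\\hline
S_0&P_0&P_2&P_1&P_1&P_2&P_0\\
Y&P_0&P_2&P_1\oplus P_3&P_1&P_2&P_0\oplus P_3
\end{array}
\]
Since $P_0$ does not occur in degrees $1$ to $4$, we see directly that $\Ext^i(S_0\oplus Y,S_0)=0$ for $1\leq i\leq4$. The vanishing of $\Ext^i(S_0\oplus Y,Y)$ in these degrees follows from four facts: $Y_1=0$, the map $Y_0\to Y_2$ is surjective, the map $Y_2\to Y_0$ is injective, and the map $Y_2\to Y_3$ is bijective. The module has two non-projective summands, whereas the start module of \cite{EGL} has eight.

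\end{document}
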